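\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf On the Group Ring of a Right-Angled Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\def\ov{\overline}
\def\F{{\mathbb F}_2}
\def\T{{\cal T}}
\def\Br{{\rm Br}}
\begin{document}
\maketitle

\section{Introduction}

A Coxeter system $(W,S)$ is {\it right-angled} if any two elements of $S$ either commute or generate an infinite dihedral group. A group $W$ is {\it determined by its group ring} over a commutative ring $R$ if every group $G$ such that $RG$ and $RW$ are isomorphic $R$-algebras is isomorphic to $W$. In this paper, we prove that every finitely generated right-angled Coxeter group is determined by its group ring over every commutative ring in which 2 is not a unit. In particular, it is determined by ${\mathbb Z}W$, and even by $\F W$. Nothing is assumed about the group $G$.

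The isomorphism problem for Coxeter groups asks how much of $(W,S)$ can be recovered from $W$. Mihalik and Ratcliffe \cite{M-R} found all the possible values of $|S|$. Fioravanti \cite{Fioravanti} has now completed the solution of the whole problem by proving the Twist Conjecture. A right-angled diagram can be recovered from $W$ by a theorem of Radcliffe \cite{Radcliffe}, and also from the mod 2 cohomology ring or the finite quotients of $W$; see \cite{K-W} and \cite{C-H-M-V}. All of these results compare two groups that are already known to be Coxeter groups. The main difficulty in this paper is to prove that $G$ has a set of Coxeter generators at all.

The isomorphism problem for group rings goes back to Higman \cite{Higman}. The answer is negative in general, over $\mathbb Z$ by Hertweck \cite{Hertweck}, and for finite 2-groups over fields of characteristic 2 by Garc\'{\i}a-Lucas, Margolis, and del R\'{\i}o \cite{G-M-R}. Integral group rings of finite Coxeter groups were treated by Bleher, Geck, and Kimmerle \cite{B-G-K}. For infinite groups, the classical method is to show that the group ring has only trivial units, as happens for orderable groups over a domain. This method is not available for Coxeter groups. For instance, $1+(1+s)a(1-s)$ is a unit of ${\mathbb Z}W$ for every $s$ in $S$ and every $a$ in ${\mathbb Z}W$.

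Our starting point is that, in characteristic 2, Dyer's reflection cocycle \cite{Dyer} defines a derivation of the group algebra, and a derivation defines a cocycle on every other group basis. We first show that such a cocycle gives an action on a tree in which an involution acts as a reflection. We then assemble these trees into a set of Coxeter generators. This gives a cohomological characterization of right-angled Coxeter groups, of a different kind from the recognition procedure in \cite{C-E-P-R}. Finally, we find the required involutions and cocycles in $G$. The problem for Coxeter groups that are not right-angled is not settled here.

\section{Preliminaries}

Let $(W,S)$ be a right-angled Coxeter system of finite rank. A {\it simplex} is a set of pairwise commuting elements of $S$. The {\it neighborhood} $N(s)$ of $s\in S$ is the set of elements of $S$ that commute with $s$, including $s$. The centralizer of $s$ in $W$ is $\langle N(s)\rangle$, and $[W,W]$ acts freely on the Davis complex, which is contractible and finite dimensional. See \cite{Davis} for these facts.

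We shall use three theorems on the cohomology of groups. In them, $k$ is a field of characteristic 2, and ${\rm cd}_k$ is cohomological dimension over $k$.

\begin{theorem}\label{Face Ring} {\rm (Davis and Januszkiewicz \cite{D-J})}
The ring $H^\ast(W;k)$ is the polynomial ring on the basis $\{\chi_s\}$ of $H^1(W;k)$ dual to $S$, modulo the products $\chi_s\chi_r$ such that $s$ and $r$ do not commute.
\end{theorem}

\begin{theorem}\label{Lannes} {\rm (Quillen \cite{Quillen}, Lannes \cite{Lannes})}
Let $Q$ be a finite 2-group and let $E$ be a finite elementary abelian 2-group. Then $\phi\mapsto\phi^\ast$ is a bijection from the conjugacy classes of homomorphisms $\phi:E\to Q$ to the homomorphisms of graded rings $H^\ast(Q;\F)\to H^\ast(E;\F)$ that commute with the Steenrod squares.
\end{theorem}

\begin{theorem}\label{Serre} {\rm (Serre; see \S 9 of \cite{Swan})}
If a group $G$ has no involution and has a subgroup $H$ of finite index with ${\rm cd}_kH<\infty$, then ${\rm cd}_kG<\infty$.
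\end{theorem}

A group $G$ is {\it residually 2} if every nontrivial element survives in a quotient that is a finite 2-group. The group $G$ is {\it almost finitely presented} if it acts freely, with finitely many orbits of simplices, on a connected simplicial 2-complex $X$ with $H^1(X;\F)=0$. Such a group is finitely generated. We write $C(g)$ for the centralizer of $g$ in $G$.

Let $T$ be a conjugacy class of $G$. We identify the vector space $\F[T]$ with the set of finite subsets of $T$. A {\it cocycle} is a function $\nu:G\to\F[T]$ such that
$$\nu(gh)=\nu(g)+g\nu(h)g^{-1}.$$
The {\it parity} of $\nu$ is the homomorphism $\psi:G\to\F$ defined by $\psi(g)=|\nu(g)|$ mod 2. If $u$ is an involution, then $u\nu(u)u=\nu(u)$, and so
\begin{equation}\label{Parity}
\psi(u)=|\nu(u)\cap C(u)| \bmod 2.
\end{equation}

Our actions on trees are allowed to invert edges. An involution acting on a tree either inverts exactly one edge, or inverts no edge and fixes a nonempty subtree.

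\section{Splitting Along an Involution}

Let $t$ be an involution of a group $G$, with conjugacy class $T$. A {\it reflection tree} for $(G,t)$ is a tree on which $G$ acts, together with an equivariant bijection $r\mapsto e_r$ from $T$ to the set of edges, such that $r$ inverts $e_r$. In this section, we construct a reflection tree from a cocycle. We first do so for a subgroup of finite index, and we then return to $G$ in steps of index 2.

The first lemma combines the tracks of Dunwoody \cite{Dunwoody} with Scott's use of separability in \cite{Scott}.

\begin{lemma}\label{Virtual}
Let $G$ be almost finitely presented and residually 2, and let $\nu:G\to\F[T]$ be a cocycle with $t\in\nu(t)$. Then there are subgroups
$$C(t)\subseteq H_0\subset H_1\subset\cdots\subset H_m=G,$$
with $[H_i:H_{i-1}]=2$ for each $i$, and a reflection tree for $(H_0,t)$ in which an element $c$ of $C(t)$ inverts $e_t$ if and only if $t\in\nu(c)$.
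\end{lemma}
\begin{proof}
Let $X$ be a complex as in \S 2. As $G$ acts freely, there is a function $f$ from the vertices of $X$ to $\F[T]$ such that $f(gx)=\nu(g)+gf(x)g^{-1}$. Label each edge $xy$ by the finite set $f(x)+f(y)$. The labeling is equivariant, and each element of $T$ occurs on either zero or two sides of each triangle.

Say that two distinct elements of $T$ {\it clash} if both occur on edges of one simplex. There are finitely many orbits of clashing pairs. Hence the set of $g$ such that $t$ clashes with $gtg^{-1}$ is a finite union of double cosets $C(t)g_iC(t)$, with $g_i\notin C(t)$. Choose a finite 2-quotient $Q$ of $G$ in which no $g_i$ commutes with $t$, and let $H_0$ be the preimage of the image of $C(t)$ in $Q$. Then $H_0$ contains no $g_i$, and so no two elements of the $H_0$-conjugacy class $T_0$ of $t$ clash. The subgroups $H_i$ exist because $Q$ is a 2-group.

For each $r\in T_0$, mark the midpoint of every edge on which $r$ occurs, and join two such midpoints by a segment whenever they lie in one triangle. The components of the resulting graph are the {\it $r$-tracks}. No simplex meets two tracks. Let $\T$ be the graph with a vertex for each component of the complement of all the tracks, and with an edge for each track. A track defines a mod 2 cocycle on $X$, which is a coboundary. Hence every closed edge path crosses each track an even number of times. Therefore $\T$ is a tree, and $H_0$ acts on $\T$.

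Let $\phi(x)$ be the coefficient of $t$ in $f(x)$. Then $\phi$ induces a function on the vertices of $\T$ that changes value exactly across the $t$-tracks. If $c\in C(t)$, then $\phi(cx)\neq\phi(x)$ if and only if $t\in\nu(c)$. Hence the geodesic from a vertex $v$ of $\T$ to $tv$ contains an odd number of $t$-tracks. Now $t$ reverses this geodesic and permutes the $t$-tracks in it. Therefore the geodesic has a middle edge $e_t$, which is a $t$-track and is inverted by $t$.

The stabilizer of $e_t$ lies in $C(t)$, since $e_t$ is a $t$-track. It contains $C(t)$, since $t$ inverts only one edge. By considering $\phi$, we see that $c\in C(t)$ inverts $e_t$ if and only if $t\in\nu(c)$. We obtain the required tree by collapsing all the edges outside the orbit of $e_t$.
\end{proof}

The square complex in the next proof is a version of the core of Guirardel \cite{Guirardel}. The way we collapse it is a two-dimensional case of the idea of panel collapse, due to Hagen and Touikan \cite{H-T}.

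\begin{lemma}\label{Index Two} {\rm (Index Two Lemma)}
Let $G$ be finitely generated, and suppose no two distinct elements of $T$ commute. Let $H$ be a subgroup of index 2 that contains $C(t)$. If $(H,t)$ has a reflection tree, then $(G,t)$ has a reflection tree in which the same elements of $C(t)$ invert $e_t$.
\end{lemma}
\begin{proof}
Let $\T_1$ be the given tree. Inducing from $H$ to $G$, we obtain an action of $G$ on a disjoint union of two trees $\T_1$ and $\T_2$, which are interchanged by the elements of $G-H$. As $C(t)\subseteq H$, the edges $e_r$ of this union are indexed by $T$. The group $G$ acts on $\T_1\times\T_2$. We write the two factors of a cell of this product in either order.

Let $r\in T$. Then $r\in H$, and so $r$ acts on the tree that does not contain $e_r$. It preserves no edge of that tree, since it commutes with no other element of $T$. Hence $r$ fixes a unique vertex $p(r)$ of that tree, and $C(r)$ fixes $p(r)$. Call the edges $e_r\times p(r)$ {\it special}. They are permuted by $G$ in the same way as the edges $e_r$, with the same inversions. It suffices to extend the union of the special edges to a tree on which $G$ acts, for then we can collapse all the other edges.

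As $G$ is finitely generated, there is a connected invariant subgraph $Y$ of $\T_1\times\T_2$ that contains the special edges and has finitely many orbits of edges. Let $F_r$ be the smallest subtree that contains every vertex $y$ such that $e_r\times y\subseteq Y$. These vertices include $p(r)$, and they form finitely many $C(r)$-orbits. As $F_r$ is the union of the geodesics from $p(r)$ to these vertices, $F_r$ has finitely many $C(r)$-orbits of edges.

A {\it direction} in a tree is a component of the complement of a vertex. A {\it quadrant} is the product of a direction in $\T_1$ and a direction in $\T_2$. Let $\Sigma$ be the complement of the union of the quadrants that miss $Y$. Then $\Sigma$ is an invariant subcomplex containing $Y$. The fiber of $\Sigma$ over a point of $\T_1$ is an intersection of subtrees, and it is nonempty, since $Y$ projects onto $\T_1$. Thus $\Sigma$ is a graph of trees over the tree $\T_1$, and so $\Sigma$ is contractible.

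We claim that if $e_r\times e_u$ is a square of $\Sigma$, then $e_u\subseteq F_r$ or $e_r\subseteq F_u$. On the contrary, suppose neither holds. Let $\delta_u$ be the direction that begins with $e_u$ and points away from $F_r$, and let $\delta_r$ be the direction that begins with $e_r$ and points away from $F_u$. A closed edge that meets $\delta_r\times\delta_u$, but is not contained in it, has the form $e_r\times y$ with $y\in\delta_u$ or $x\times e_u$ with $x\in\delta_r$. No such edge is in $Y$. Now $Y$ is connected, and the special edge $e_r\times p(r)$ is outside $\delta_r\times\delta_u$. Hence $Y$ misses this quadrant, which is a contradiction. This proves the claim. Therefore $\Sigma$ has finitely many orbits of squares.

We now remove the squares, one orbit at a time. Among the remaining squares, choose $\sigma=e_r\times e_u$ so that the distance from $p(r)$ to $e_u$ is as large as possible. Let $y$ be the endpoint of $e_u$ farther from $p(r)$, and let $e=e_r\times y$. Then $e$ is not special, and $\sigma$ is the only remaining square that contains $e$.

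An element of $H$ that preserves $\sigma$ centralizes $r$ and $u$. Hence it fixes $p(r)$ and $p(u)$, inverts neither $e_u$ nor $e_r$, and so fixes $\sigma$ pointwise. Therefore the stabilizer of $\sigma$ in $G$ acts on $\sigma$ either trivially or through the reflection in a diagonal. In the first case, remove the interiors of $\sigma$ and $e$. In the second case, divide $\sigma$ along that diagonal, and remove the interiors of the two triangles, of $e$, and of the mirror image of $e$. Do the same in every translate of $\sigma$.

These are collapses through free edges. Hence the result is a contractible complex on which $G$ acts, which contains all the special edges and has one less orbit of squares. After finitely many steps, we have a tree.
\end{proof}

\begin{theorem}\label{Splitting} {\rm (Splitting Theorem)}
Let $G$ be almost finitely presented and residually 2. Let $T$ be the conjugacy class of an involution $t$, and suppose no two distinct elements of $T$ commute. Let $\psi$ be the parity of a cocycle $\nu:G\to\F[T]$, and suppose $\psi(t)=1$. Then $(G,t)$ has a reflection tree in which an involution $u$ of $G$ inverts an edge if and only if $\psi(u)=1$.
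\end{theorem}
\begin{proof}
We have $t\in\nu(t)$ by (\ref{Parity}). By Lemmas \ref{Virtual} and \ref{Index Two}, there is a reflection tree for $(G,t)$ in which $c\in C(t)$ inverts $e_t$ if and only if $t\in\nu(c)$. Let $r=hth^{-1}$ and $g=hch^{-1}$. Then
$$\nu(g)=\nu(h)+h\nu(c)h^{-1}+g\nu(h)g^{-1},$$
and so $r\in\nu(g)$ if and only if $t\in\nu(c)$. Hence an involution $u$ inverts $e_r$ if and only if $r\in\nu(u)\cap C(u)$. As $u$ inverts at most one edge, the result follows from (\ref{Parity}).
\end{proof}

\section{Recognizing Right-Angled Coxeter Groups}

In this section, $G$ is a group with involutions $t_1,\ldots,t_n$ whose images are a basis of the $\F$-vector space $G/[G,G]$. Let $T_i$ be the conjugacy class of $t_i$, and let $\chi_1,\ldots,\chi_n:G\to\F$ be the dual basis. We assume the following conditions.
\begin{enumerate}
\item The group $G$ is almost finitely presented and residually 2.
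\item For each $i$, no two distinct elements of $T_i$ commute.
\item For each $i$, the character $\chi_i$ is the parity of a cocycle $G\to\F[T_i]$.
\end{enumerate}

By the Splitting Theorem, $(G,t_i)$ has a reflection tree $\T_i$ in which no element of $T_j$, with $j\neq i$, inverts an edge. These trees are constructed independently of each other. We make them compatible by passing to quotients.

Let $K_j$ be the normal subgroup generated by $T_1\cup\cdots\cup T_j$, with $K_0=\{1\}$. The group $K_{j-1}$ is generated by elements that fix vertices of $\T_j$. Hence it preserves the bipartition of $\T_j$, and $Y_j=\T_j/K_{j-1}$ is a tree by \S I.5.4 of \cite{Trees}. The group $G/K_{j-1}$ acts on $Y_j$. Let $V_j$ be the vertex set of $Y_j$, and call an element of $V_1\times\cdots\times V_n$ a {\it chamber}. Fix a chamber $v=(v_1,\ldots,v_n)$, and let $G_j$ be the stabilizer of $(v_1,\ldots,v_j)$, with $G_0=G$.

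\begin{lemma}\label{Chambers}
We have $G=K_j\rtimes G_j$ for each $j$, and $G_n=\{1\}$. The group $G$ acts simply transitively on the set of chambers.
\end{lemma}
\begin{proof}
Each edge of $Y_j$ is the image of an edge $e_r$, and it determines the image of $r$ in $G/K_{j-1}$. Thus we have an equivariant assignment, to each edge of $Y_j$, of an involution that inverts it. The involutions of the edges at $v_j$ generate a group that is transitive on $V_j$, since $Y_j$ is connected. This group therefore contains the involutions of all the edges, and so it is $K_j/K_{j-1}$. A product of $m$ of these generators, with consecutive factors distinct, moves $v_j$ a distance $m$. Hence $K_j/K_{j-1}$ acts simply transitively on $V_j$.

By induction, $K_j$ acts simply transitively on $V_1\times\cdots\times V_j$, and so $G=K_j\rtimes G_j$. The group $G_n\cong G/K_n$ is residually 2 and has trivial abelianization. Hence $G_n=\{1\}$.
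\end{proof}

Let $t\in T_j$. Let $Z_j(t)$ be the closed edge $e_t$, and for $i\neq j$, let $Z_i(t)$ be the fixed set of $t$ in $\T_i$. For every $i$, the set $Z_i(t)$ is a nonempty $C(t)$-invariant subtree, and its edges are the $e_r$ with $r\in T_i\cap C(t)$. Let $\ov Z_i(t)$ be its image in $Y_i$. Let $R(t)$ be the set of chambers whose $i$th coordinate is in $\ov Z_i(t)$ for each $i$.

\begin{lemma}\label{Walls}
For each $j$, there is a unique $s_j\in T_j$ such that $v\in R(s_j)$. Moreover, for all $i$ and $j$,
\begin{enumerate}
\item $C(s_j)=(C(s_j)\cap K_i)(C(s_j)\cap G_i)$,
\item every element of $T_i\cap C(s_j)$ is conjugate to $s_i$ by an element of $C(s_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in T_j$. The group generated by $T_i\cap C(t)$ is transitive on the vertices of $\ov Z_i(t)$, and $K_{i-1}$ acts trivially on $Y_i$. By induction on $i$, the group $C(t)\cap K_i$ is transitive on the product of the vertex sets of $\ov Z_1(t),\ldots,\ov Z_i(t)$. In particular, $R(t)$ is a single orbit of $C(t)$. Now $R(gtg^{-1})=gR(t)$, and so the sets $R(t)$, for $t\in T_j$, partition the set of chambers by Lemma \ref{Chambers}. This gives $s_j$, and the transitivity just proved gives (1).

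Let $r\in T_i\cap C(s_j)$. If $i=j$, then $r=s_j$, so assume $i\neq j$. Then $Z_i(r)\subseteq Z_i(s_j)$ and $Z_j(s_j)\subseteq Z_j(r)$. In each of the other trees, $r$ and $s_j$ fix a common vertex, since they commute. Hence $R(r)$ meets $R(s_j)$. Choose $c\in C(s_j)$ that takes a chamber of the intersection to $v$. Then $v\in R(crc^{-1})$, and so $crc^{-1}=s_i$.
\end{proof}

\begin{theorem}\label{Recognition} {\rm (Recognition Theorem)}
Let $G$ be a group with involutions $t_1,\ldots,t_n$ whose images are a basis of $G/[G,G]$. Then $G$ has a set of right-angled Coxeter generators $\{s_1,\ldots,s_n\}$, with $s_i$ conjugate to $t_i$ for each $i$, if and only if conditions (1), (2), (3) at the start of this section hold.
\end{theorem}
\begin{proof}
Suppose $G$ has such generators. Then $G$ is finitely presented and residually 2 (see Lemma \ref{Basic} below), and (2) holds because $[G,G]$ is torsion-free. The defining relations allow a cocycle $\nu$ with $\nu(s_i)=\{s_i\}$ and $\nu(s_j)=\emptyset$ for $j\neq i$. This gives (3).

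Conversely, suppose the conditions hold, and let $s_1,\ldots,s_n$ be as in Lemma \ref{Walls}. Then $s_i\in G_{i-1}$, and $s_i$ inverts an edge $e$ of $Y_i$ at $v_i$. The stabilizer of $e$ in $G_{i-1}$ is $G_{i-1}\cap C(s_i)$, since $G_{i-1}$ embeds in $G/K_{i-1}$.

Let $(H,Z)$ be either $(G,Y_i)$ or $(C(s_j),\ov Z_i(s_j))$ with $j<i$. If $s_i\notin H$, then $Z=\{v_i\}$ by Lemma \ref{Walls}(2), and so $H\cap G_{i-1}=H\cap G_i$. Suppose $s_i\in H$. Then $H$ is transitive on the edges of $Z$ by Lemma \ref{Walls}(2). So is $H\cap G_{i-1}$, because $H=(H\cap K_{i-1})(H\cap G_{i-1})$ and $K_{i-1}$ acts trivially on $Z$. Hence half of $e$ is a fundamental domain for the action of $H\cap G_{i-1}$ on $Z$. By \S I.4.1 of \cite{Trees},
$$H\cap G_{i-1}=(H\cap G_i)\ast_L(L\times\langle s_i\rangle),\quad\hbox{where}\ L=H\cap G_i\cap C(s_i).$$

Take $H=C(s_j)$ and $i=n,n-1,\ldots,j+1$. We find that $C(s_j)\cap G_j$ is generated by the $s_i$, with $i>j$, that commute with $s_j$. Now take $H=G$ and $i=j$. We find that $G_{j-1}$ is obtained from $G_j$ by adding the generator $s_j$, the relation $s_j^2=1$, and the relations $s_js_i=s_is_j$ for these same $i$. As $G_n=\{1\}$, this gives a right-angled Coxeter presentation for $G_0=G$.
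\end{proof}

\section{Matching Involutions}

From now on, $(W,S)$ is a right-angled Coxeter system of finite rank, $k$ is an algebraically closed field of characteristic 2, and $\Lambda=kW$. Let $G$ be a group of units of $\Lambda$ that is a $k$-basis, so that $\Lambda=kG$. In this section, we match the elements of $S$ with involutions of $G$.

Let $x_s=1+s$ for each $s\in S$. The defining relations of $\Lambda$ are $x_s^2=0$ for all $s$, and $x_sx_r=x_rx_s$ whenever $s$ and $r$ commute. Hence $\Lambda$ is graded, with each $x_s$ of degree one. By Tits' solution of the word problem, a monomial $x_{s_1}\cdots x_{s_d}$ is zero if the word $s_1\cdots s_d$ is not reduced, and otherwise it depends only on $w=s_1\cdots s_d$. In the latter case, call it $x_w$. The $x_w$ form a basis of $\Lambda$, since $x_w$ is the sum of $w$ and shorter elements.

Let $I$ be the ideal generated by the $x_s$. There is only one algebra homomorphism $\epsilon:\Lambda\to k$, and so $I$ is the augmentation ideal of both $W$ and $G$. We identify $I/I^2$ with the span of the $x_s$. For $A\subseteq S$, let $k^A$ be the span of $\{x_s:s\in A\}$. The {\it linear part} of $g\in G$ is the class of $g-1$ in $I/I^2$. Let $V=G/[G,G]$. Taking linear parts gives the standard isomorphism $V\otimes k\cong I/I^2=k^S$.

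\begin{lemma}\label{Basic}
The group $G$ is almost finitely presented and residually 2. The group $V$ is elementary abelian of order $2^{|S|}$. The group $[G,G]$ has finite cohomological dimension over $k$ and has no involution.
\end{lemma}
\begin{proof}
The supports in $G$ of the elements of $S$ generate $G$, and so $G$ is finitely generated. Let $D_m=G\cap(1+I^m)$. Then $G/D_m$ is nilpotent of exponent a power of 2, and so it is a finite 2-group. The $D_m$ intersect trivially, since $\Lambda$ is graded. Hence $G$ is residually 2.

As $W$ is finitely presented, the $\Lambda$-module $I$ is finitely presented. By Schanuel's lemma, the first homology over $k$ of a Cayley graph of $G$, for a finite generating set, is a finitely generated $\Lambda$-module. We can kill it by attaching finitely many free orbits of 2-cells. After subdividing, we see that $G$ is almost finitely presented.

The largest commutative quotient of $\Lambda$ is both $kV$ and $k[W/[W,W]]$. It has dimension $2^{|S|}$, and every element of its augmentation ideal has square zero. This determines $V$. As $[W,W]$ has finite cohomological dimension, the $\Lambda$-module $kV$ has a projective resolution of finite length. Restricting to $[G,G]$, which acts trivially on $kV$, we have ${\rm cd}_k[G,G]<\infty$. Hence $[G,G]$ has no involution.
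\end{proof}

We regard $V$ as an $\F$-subspace of $k^S$. By Lemma \ref{Basic}, commuting involutions of $G$ with the same linear part are equal.

Let $\hat\Lambda$ be the inverse limit of the $\Lambda/I^m$. If $Q$ is a finite 2-quotient of $G$, then the map $\Lambda\to kQ$ kills a power of $I$, and so it extends to $\hat\Lambda$. Hence the pro-2 completion $\hat G$ of $G$ is the inverse limit of the $G/D_m$, and $\hat G$ is a group of units of $\hat\Lambda$. Linear parts extend to $\hat G$ and have values in $V$. The cohomology of $\hat G$ will mean continuous cohomology.

\begin{lemma}\label{Good}
The graded rings $H^\ast(\hat G;k)$, $H^\ast(G;k)$, and $H^\ast(W;k)$ are naturally isomorphic, with $H^1$ the dual of $I/I^2$ in each case. Moreover, $H^\ast(\hat G;kQ)\cong H^\ast(G;kQ)$ for every finite 2-quotient $Q$ of $G$.
\end{lemma}
\begin{proof}
Extend cochains multilinearly. This identifies the normalized $n$-cochains of $G$ with ${\rm Hom}_k(I^{\otimes n},k)$. The coboundary is given by multiplying adjacent factors, and the cup product is given by concatenation. The same is true for $W$, and so $H^\ast(G;k)=H^\ast(W;k)$.

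The grading of $\Lambda$ makes this complex the direct product of its homogeneous parts. Their direct sum consists of the cochains that vanish whenever an argument is in some fixed power of $I$. These are the continuous cochains of $\hat G$. As $H^n(W;k)$ is finite dimensional, only finitely many homogeneous parts have cohomology in dimension $n$. Hence the sum and the product have the same cohomology. The last assertion follows from the five lemma, since $kQ$ has a finite filtration with trivial factors.
\end{proof}

By Theorem \ref{Face Ring}, the ring $H^\ast(\hat G;\F)$ is therefore a quotient of the polynomial ring on the dual of $V$. After tensoring with $k$, the ideal of relations is generated by the $\chi_s\chi_r$ with $r\notin N(s)$, where the $\chi_s$ are the coordinates on $k^S$.

\begin{lemma}\label{Rational}
There is a graded automorphism of $\Lambda$ that takes $\{x_s:s\in S\}$ to a basis of $V$.
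\end{lemma}
\begin{proof}
Call a subspace of $k^S$ {\it rational} if it is spanned by elements of $V$. We first show that $k^M$ is rational for each maximal simplex $M$. Let $F:k^S\to k^S$ square the coordinates with respect to a basis of $V$. Let $\theta$ be a quadratic relation of $H^\ast(\hat G;\F)$, with polar bilinear form $b_\theta$. Then ${\rm Sq}^1\theta$ is also a relation, and as a polynomial it is $b_\theta(v,Fv)$. Every relation vanishes on $k^M$. Taking linear combinations over $k$, we obtain
$$\chi_s(v)\chi_r(Fv)+\chi_r(v)\chi_s(Fv)=0\quad\hbox{for}\ v\in k^M\ \hbox{and}\ r\notin N(s).$$
Given $r\notin M$, choose $s\in M$ with $r\notin N(s)$. Then $\chi_r(Fv)=0$ for all $v\in k^M$ with $\chi_s(v)\neq0$, and so for all $v\in k^M$, since $F$ is additive. Hence $F$ preserves $k^M$. Therefore $F$ fixes the reduced echelon basis of $k^M$ in these coordinates, and so $k^M$ is rational.

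Let $A(s)=\{q\in S:N(s)\subseteq N(q)\}$ and $B(s)=\{q\in S:N(s)=N(q)\}$. Then $A(s)$ is the intersection of the maximal simplices that contain $s$, and $A(s)-B(s)$ is a union of sets $A(q)$. Hence $k^{A(s)}$ and $k^{A(s)-B(s)}$ are rational. For each class $B(s)$, choose elements $y_q$ of $V\cap k^{A(s)}$, for $q\in B(s)$, that form a basis of $k^{A(s)}$ modulo $k^{A(s)-B(s)}$. By triangularity, the $y_q$ form a basis of $k^S$, and so of $V$.

If $s$ and $r$ commute, then $A(s)\cup A(r)$ is a simplex. Hence $y_s^2=0$ and $y_sy_r=y_ry_s$. Therefore $x_s\mapsto y_s$ defines a graded endomorphism of $\Lambda$. It is surjective, and so it is bijective in each degree.
\end{proof}

We now replace $(W,S)$ by its image under this automorphism. Then the $x_s$ form a basis of $V$, and the $\chi_s$ are the dual homomorphisms $G\to\F$.

\begin{theorem}\label{Matching} {\rm (Involution Matching Theorem)}
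For each $s\in S$, there is an involution $t_s$ of $G$ with linear part $x_s$. For each $q\in N(s)$, the centralizer of $t_s$ in $\hat G$ contains an element with linear part $x_q$.
\end{theorem}
\begin{proof}
Theorem \ref{Lannes} holds with $\hat G$ in place of $Q$, by compactness and passage to the inverse limit. The condition on Steenrod squares is automatic, since $H^\ast(\hat G;\F)$ is generated in degree one. Hence, if $M$ is a simplex, every linear map $E\to V\cap k^M$ lifts to a homomorphism $E\to\hat G$, and the lift is unique up to conjugacy.

Taking $E$ of order 2, we find that the involutions of $\hat G$ with linear part $x_s$ form one conjugacy class. Taking $E$ of order 4, we find that each of them commutes with an element with linear part $x_q$, for every $q\in N(s)$.

It remains to find such an involution in $G$. Let $H$ and $\hat H$ be the preimages of $\{0,x_s\}$ in $G$ and $\hat G$. Then $\hat H$ retracts onto a subgroup of order 2, and so $H^n(\hat H;k)\neq0$ for all $n$. By Shapiro's lemma and Lemma \ref{Good}, applied to $Q=G/H$, we have $H^n(H;k)\neq0$ for all $n$. By Lemma \ref{Basic} and Theorem \ref{Serre}, the group $H$ has an involution, and this involution is not in $[G,G]$. Hence its linear part is $x_s$.
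\end{proof}

\section{The Group Ring of a Right-Angled Coxeter Group}

In this section, we construct the cocycles required by the Recognition Theorem, and we prove the main theorem. We keep the notation of \S 5.

Let $T_s$ be the conjugacy class of $t_s$ in $G$, and let $P_s$ be the centralizer of $t_s$ in $\hat G$. Let $\Lambda_s$ be the subalgebra generated by the $x_q$ with $q\in N(s)$. Let $\rho_s:\Lambda\to\Lambda_s$ be the retraction that kills the other generators, and let $J_s$ be its kernel. We extend $\rho_s$ to the completions.

By the Involution Matching Theorem, $\rho_s(P_s)$ generates a dense subalgebra of the completion of $\Lambda_s$. Hence an element of $\Lambda_s$ is central if and only if it commutes with $\rho_s(P_s)$. In particular, $\rho_s(t_s)$ is central in $\Lambda_s$.

\begin{lemma}\label{Injective}
The map $\rho_s$ is injective on the group algebra $kP_s$.
\end{lemma}
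\begin{proof}
Write $[a,b]=ab+ba$ for elements of $\hat\Lambda$. The ideal $J_s$ is spanned by the $x_w$ such that $w$ does not commute with $s$. Grouping these by double cosets of $\langle s\rangle$, we write $J_s$ as a direct sum of subspaces with bases $x_w$, $x_sx_w$, $x_wx_s$, $x_sx_wx_s$. On such a subspace, both the kernel and the image of $b\mapsto[x_s,b]$ are spanned by $x_sx_w+x_wx_s$ and $x_sx_wx_s$. Hence every homogeneous element of $J_s$ that commutes with $x_s$ has the form $[x_s,b]$, with $b$ a homogeneous element of $J_s$.

Suppose $a\in\hat\Lambda$ commutes with $t_s$ and $\rho_s(a)=0$. The lowest term of $a$ is in $J_s$ and commutes with $x_s$, and so it has the form $[x_s,b]$. Then $a+[t_s,b]$ satisfies the same hypotheses as $a$ and begins in a higher degree. Repeating this, we obtain $a=[t_s,c]$ for some $c\in\hat\Lambda$.

Now suppose $a\in kP_s$ and $\rho_s(a)=0$. Pass to a finite 2-quotient $Q$ that is injective on the support of $a$. In $kQ$, the coefficient of $[t_s,c]$ is zero at every element that commutes with the image of $t_s$. Hence $a=0$.
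\end{proof}

Suppose $a\in kG$ commutes with $t_s$. Let $\Br_s(a)$ be the sum of the terms of $a$ that are supported on $C(t_s)$. This is the Brauer map of modular representation theory.

\begin{lemma}\label{Brauer}
Suppose $a\in\Lambda$ commutes with $t_s$. Then $\rho_s(\Br_s(a))=\rho_s(a)$. If $\rho_s(a)$ is central in $\Lambda_s$, then $P_s$ acts by conjugation on the support of $\Br_s(a)$, preserving coefficients, and the size of each orbit is a power of 2.
\end{lemma}
\begin{proof}
The element $a+\Br_s(a)$ is a linear combination of elements $g+t_sgt_s$. These are killed by $\rho_s$, since $\rho_s(t_s)$ is central. If $\rho_s(a)$ is central, then $P_s$ centralizes $\Br_s(a)$ by Lemma \ref{Injective}. The stabilizer of an element of the support is a closed subgroup of finite index in the pro-2 group $P_s$, and so its index is a power of 2.
\end{proof}

Recall that $B(s)=\{q\in S:N(q)=N(s)\}$. Note that $\rho_q=\rho_s$ for $q\in B(s)$. If $D$ is a derivation of $\Lambda$ and $t$ is an involution, then $D(t)$ commutes with $t$, since $D(t^2)=0$.

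\begin{lemma}\label{Derivation} {\rm (Derivation Lemma)}
For each $s\in S$, there is a $k$-linear derivation $D$ of $\Lambda$ such that
\begin{enumerate}
\item $D(x_r)=0$ for all $r\notin B(s)$,
\item the coefficient of $1\in G$ in $D(t_s)$ is 1,
\item $\Br_q(D(t_q))=0$ for all $q\in B(s)-\{s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=\rho_s$, and let $Z$ be the center of $\Lambda_s$. Given elements $z_p$ of $Z$, for $p\in B(s)$, set $D(x_p)=z_p$, and set $D(x_r)=0$ for $r\notin B(s)$. This respects the defining relations of $\Lambda$, since the characteristic is 2 and $z_p$ commutes with $x_q$ for all $q\in N(s)$. Thus $D$ is a derivation satisfying (1). By checking on generators, we have $\rho D=D\rho$.

On $\Lambda_s$, we have $D=\sum z_p\partial_p$, where $\partial_p$ is the derivation with $\partial_p(x_q)=\delta_{pq}$. A derivation preserves the center, and so the matrix
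$$\big(\partial_p\rho(t_q)\big)_{p,q\in B(s)}$$
has entries in $Z$. Its image under $\epsilon$ is the identity matrix, since $t_q$ has linear part $x_q$. Let $d$ be its determinant. Then $\epsilon(d)=1$. Let $z_p$ be the cofactor of the entry in position $(p,s)$. Then $\rho(D(t_s))=d$, and $\rho(D(t_q))=0$ for all $q\in B(s)-\{s\}$.

Let $a=\Br_s(D(t_s))$. Then $\rho(a)=d$ by Lemma \ref{Brauer}, and so the coefficients of $a$ sum to 1. The orbits of $P_s$ of even size contribute nothing to this sum. Hence $P_s$ centralizes some element $h$ of the support of $a$, and so $\rho(h^{-1})\in Z$. Let $\lambda$ be the coefficient of $h$ in $a$, and multiply every $z_p$ by $\lambda^{-1}\rho(h^{-1})$. By Lemmas \ref{Injective} and \ref{Brauer}, the new derivation satisfies (3), and $\Br_s(D(t_s))=\lambda^{-1}h^{-1}a$. This gives (2).
\end{proof}

\begin{lemma}\label{Cocycles}
For each $s\in S$, the character $\chi_s$ is the parity of a cocycle $G\to\F[T_s]$.
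\end{lemma}
\begin{proof}
The proof is by induction on $|N(s)|$. Let $D$ be as in the Derivation Lemma, and define $\mu:G\to kG$ by $\mu(g)=D(g)g^{-1}$. Then $\mu(gh)=\mu(g)+g\mu(h)g^{-1}$. Discard the terms of $\mu(g)$ outside $T_s$, and apply to the remaining coefficients a fixed $\F$-linear map $k\to\F$ that takes 1 to 1. This defines a cocycle $\nu:G\to\F[T_s]$. Let $\psi$ be its parity. By (\ref{Parity}) and the Derivation Lemma, $\psi(t_s)=1$ and $\psi(t_q)=0$ for all $q\in B(s)-\{s\}$.

Suppose $r\notin B(s)$ and $\psi(t_r)=1$. By (\ref{Parity}), some $t\in T_s$ commutes with $t_r$ and lies in the support of $\mu(t_r)$. Comparing terms of degree two, we see that $x_s$ commutes with $x_r$. Hence $r\in N(s)$, and so $B(s)\subseteq N(r)$. Therefore $D$ kills the generators of $J_r$, and so $D$ induces a derivation of $\Lambda/J_r\cong\Lambda_r$. As $\rho_r(t_r)$ is central, so is $\rho_r(\mu(t_r))$.

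By Lemma \ref{Brauer}, the $P_r$-orbit of $t$ lies in $G$, and its size is a power of 2. This orbit consists of involutions with linear part $x_s$. Hence the element $t$ of $P_r$ acts on it with exactly one fixed point, and so its size is odd. Thus $P_r$ centralizes $t$.

It follows from the Involution Matching Theorem that $x_s$ commutes with $x_q$ for all $q\in N(r)$. Hence $N(r)$ is a proper subset of $N(s)$. By the induction hypothesis, $\chi_r$ is the parity of a cocycle $G\to\F[T_r]$. Also $C(t_r)\subseteq C(t)$, and so $gt_rg^{-1}\mapsto gtg^{-1}$ defines an equivariant linear map $\F[T_r]\to\F[T_s]$ that preserves parity. Hence $\chi_r$ is the parity of a cocycle $G\to\F[T_s]$.

Now $\chi_s$ is the sum of $\psi$ and these characters $\chi_r$, since the $t_q$ map to a basis of $V$. Adding the corresponding cocycles completes the proof.
\end{proof}

\begin{theorem} {\rm (Group Ring Theorem)}
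Let $W$ be a finitely generated right-angled Coxeter group, and let $R$ be a commutative ring in which 2 is not a unit. If $G$ is a group such that $RG$ and $RW$ are isomorphic $R$-algebras, then $G$ is isomorphic to $W$.
\end{theorem}
\begin{proof}
Let $k$ be the algebraic closure of the residue field of a maximal ideal of $R$ that contains 2. Then $kG\cong kW$, and so we may assume that $G$ and $(W,S)$ are as above. By Lemma \ref{Basic}, the Involution Matching Theorem, and Lemma \ref{Cocycles}, the involutions $t_s$ satisfy the conditions of the Recognition Theorem. Hence $G$ has a set of right-angled Coxeter generators $\{s':s\in S\}$ with $s'\in T_s$.

Let $s$ and $r$ be distinct elements of $S$. If $s'$ and $r'$ commute, then their linear parts $x_s$ and $x_r$ commute, and so $s$ and $r$ commute. If $s'$ and $r'$ do not commute, then $\chi_s\chi_r=0$ in $H^\ast(G;k)$ by Theorem \ref{Face Ring} applied to $G$. Then $\chi_s\chi_r=0$ in $H^\ast(W;k)$ by Lemma \ref{Good}, and so $s$ and $r$ do not commute. Therefore $s\mapsto s'$ extends to an isomorphism from $W$ to $G$.
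\end{proof}

The hypothesis on $R$ cannot be omitted. For example, the Coxeter group ${\bf A}_1\times{\bf A}_1$ and the cyclic group of order 4 have isomorphic complex group algebras.

\end{document}
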